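# Stability threshold of the Couette flow for 3D Navier–Stokes equations with a tilted rotation axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability threshold of the Couette flow in $\mathbb T\times\mathbb R\times\mathbb T$ for the Navier–Stokes–Coriolis equations, for every rotation vector $\Omega=(\alpha,0,\beta)$ that leaves this flow steady. Earlier results concern $\alpha=0$ and give stability below a power of the viscosity $\nu$. We prove that if $\beta\in\{0,1\}$ and $\alpha\ne0$, the flow is linearly stable for all $\nu$, yet its threshold is smaller than every power of $\nu$. For analytic perturbations of radius $\lambda$ the threshold is $\exp\big(-(1+o(1))|\alpha|(\log\nu)^2/(36\lambda)\big)$, and we find the corresponding asymptotics in each Gevrey class of order below $2$. In Sobolev spaces the logarithm of the threshold has exact order $(|\alpha|^3/\nu)^{1/5}$. Combined with two-sided bounds for the other axes, this determines all rotation vectors for which a power law holds.

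**Contents.** 1. Introduction. 2. Preliminaries. 3. The linear stability. 4. Outline of the proof of Theorems 1.2 and 1.3. 5. Estimates on the multiplier. 6. Estimates on small solutions. 7. Estimates on localized waves.

## 1. Introduction

*1.1. Presentation of the problem.* A linearly stable shear flow may be destroyed by disturbances whose size tends to zero with the viscosity $\nu=\mathbf{Re}^{-1}$. Trefethen, Trefethen, Reddy and Driscoll [19] proposed to measure this sensitivity by a power $\nu^\gamma$. For the 3D Couette flow without rotation, Bedrossian, Germain and Masmoudi [3] proved Sobolev stability with $\gamma=3/2$. Wei and Zhang [20] reached $\gamma=1$, and Chen, Wei and Zhang [7] did so in a channel.

For rotation at rate $\beta$ about the spanwise axis, the dynamics depends on $B=\beta(\beta-1)$. Huang, Sun and Xu obtained $\gamma=1$ for $B>0$ [12] and $\gamma=2$ for $\beta=1$ [13]. For $B>0$, Coti Zelati, Del Zotto and Widmayer [8] obtained $8/9$ under a mean-zero condition. Li, Sun, Wang, Wei and Zhang [16] then obtained $5/6$, and every exponent above $2/3$ on $\mathbb T\times\mathbb R^2$. For $B<0$ the flow is linearly unstable [8], and Fan, Han and Wang [10] proved Hadamard instability.

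In applications the axis need not be spanwise. Rotation about the direction of the stream is known to destabilize bounded flows, such as pipe flow [18]. We know of no rigorous threshold result for the Couette flow with such a component of rotation. Consider, on $\mathbb T\times\mathbb R\times\mathbb T$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $0<\nu<1$,
$$\partial_tV-\nu\Delta V+V\cdot\nabla V+\Omega\times V+\nabla P=0,\qquad \nabla\cdot V=0. \tag{1.1}$$
The Couette flow $V^s=(y,0,0)$ solves (1.1) exactly when $\Omega\times V^s=y(0,\Omega_3,-\Omega_2)$ is a gradient, that is, when
$$\Omega=(\alpha,0,\beta).$$
The perturbation $u=V-V^s$ then satisfies
$$\partial_tu+y\partial_xu+u_2e_1+\Omega\times u-\nu\Delta u+\nabla \Pi=-u\cdot\nabla u,\qquad\nabla\cdot u=0,\qquad u(0)=u_{\rm in}. \tag{1.2}$$

Fix $\sigma>5/2$, $\lambda>0$ and $0\le s\le1$, and set
$$\|f\|_X=\big\|\langle\xi\rangle^\sigma e^{\lambda|\xi|^s}\widehat f\,\big\|_{L^2}.$$
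Thus $X=H^\sigma$ for $s=0$, $X$ is a Gevrey space of order $1/s$ for $0<s<1$, and $X$ is analytic for $s=1$. Let $Y$ be $L^2$ or $L^\infty$; all our results hold for both choices.

Following [4], define the *stability threshold* $\varepsilon_\nu$ as the supremum of those $\varepsilon\ge0$ for which every divergence-free datum with $\|u_{\rm in}\|_X\le\varepsilon$ gives a global strong solution with
$$\sup_{t\ge0}\|u(t)\|_Y\le1,\qquad \lim_{t\to\infty}\|u(t)\|_Y=0 .$$
Clearly $\varepsilon_\nu\le C$, with $C$ independent of $\nu$ and $\Omega$. We answer the following question.

- For which $\Omega$ is $\varepsilon_\nu$ bounded below by a power of $\nu$, and how small is it otherwise?

*1.2. Linear effects.* The linearization of (1.2) is solved by Kelvin waves [14]. A wave with initial frequency $\xi=(k,\eta,l)$ has at time $t$ the frequency $\zeta(t,\xi)=(k,\eta-kt,l)$. Put
$$a=\alpha k+\beta l,\qquad b=\alpha k+(\beta-1)l,\qquad \rho(t,\xi)=\frac{\sqrt{(-ab)_+}}{|\zeta(t,\xi)|}. \tag{1.3}$$
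After removing the viscous factor, the amplitude $q$ of $-\Delta u_2$ obeys $q''+ab\,|\zeta|^{-2}q=0$. This is the equation of a stratified Couette flow with Richardson number $ab/k^2$; see [11]. So $\rho$ plays the role of a growth rate.

*1.2.1. Modes with $k=0$.* Here $ab=Bl^2$, and $\alpha$ plays no role. These modes oscillate if $B>0$, undergo lift-up if $B=0$, and grow exponentially if $B<0$ and $\nu$ is small.

*1.2.2. Enhanced dissipation.* For $k\ne0$ the viscous factor is at most $e^{-\nu t^3/12}$. Hence each such wave eventually decays.

*1.2.3. Oblique waves.* Let $\beta\in\{0,1\}$ and $\alpha\neq0$. For $k=1$ and a suitable sign of $l$ we have $-ab=|\alpha||l|-\alpha^2$. The wave then grows roughly like $t^{\sqrt{|\alpha l|}}$ until viscosity intervenes, and this exponent is unbounded in $l$. Large transient growth of this kind is familiar for magnetized discs [2]. For $\alpha=0$ and $B\ge0$ it is absent, since $\rho\equiv0$.

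*1.3. Re-formulation of the governing equations.* Let $U(t,x,y,z)=u(t,x+ty,y,z)$. The linearized equation becomes an ordinary differential equation for $\widehat U(t,\xi)\in\zeta(t,\xi)^\perp$, with propagator $S(t,\tau;\xi)$. Let $\mathbb P$ be the orthogonal projection onto $\zeta(\tau,\xi)^\perp$. Then (1.2) reads
$$\widehat U=S(t,0;\xi)\widehat u_{\rm in}+\widehat{\mathcal B(U,U)}, \tag{1.4}$$
where
$$\widehat{\mathcal B(F,H)}(t,\xi)=-i\int_0^tS(t,\tau;\xi)\,\mathbb P\int\big(\widehat F(\tau,\xi-\xi')\cdot\zeta(\tau,\xi')\big)\widehat H(\tau,\xi')\,d\xi'\,d\tau. \tag{1.5}$$
Since $\zeta$ is linear in $\xi$ and $\zeta\cdot\widehat F=0$, we may replace $\zeta(\tau,\xi')$ by $\zeta(\tau,\xi)$ in (1.5).

*1.4. Summary of main results.* Throughout the paper,
$$L=\log(1/\nu),\qquad E=(|\alpha|^3/\nu)^{1/5},$$
$$c_*=10\cdot6^{-6/5}\max_{d>0}\frac{(\operatorname{arsinh}d)^{6/5}}{(d+d^3/3)^{1/5}}\approx1.48 .$$

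**Theorem 1.1 (The linear stability).** *Let $B\ge0$. For every $\nu$, each finite-energy solution of the linearized equation tends to zero in $L^2$, and $\mathsf A_\nu=\sup_{t\geq 0}\|S(t,0)\|_{L^2\to L^2}$ is finite. If $\beta\in\{0,1\}$ and $\alpha\ne0$, then $\log\mathsf A_\nu=(c_*+o(1))E$ as $\nu\to0$.*

**Theorem 1.2 (The nonlinear threshold).** *Let $\beta\in\{0,1\}$ and $\alpha\neq0$.*

*(1) If $1/2<s\le1$, then as $\nu\to0$,*
$$\log\frac1{\varepsilon_\nu}=(1+o(1))\,(2s-1)\lambda\Big(\frac{\sqrt{|\alpha|}\,L}{6s\lambda}\Big)^{\frac{2s}{2s-1}}. \tag{1.6}$$

*(2) If $0\le s<1/2$, then as $\nu\to0$,*
$$(c_*-o(1))E\le\log\frac1{\varepsilon_\nu}\le(2c_*+o(1))E. \tag{1.7}$$
*For $s=1/2$ the same holds with $c_*$ on the left replaced by some $c(\alpha,\lambda)>0$.*

*(3) Let $s=0$. Given $\delta\in(0,1)$ and $\alpha_0>0$, there is $C$ such that for all $0<|\alpha|\le\alpha_0$ and $\nu\le1/2$,*
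$$(1-\delta)c_*E-CL\le\log\frac1{\varepsilon_\nu}\le(2+\delta)c_*E+CL .$$

**Theorem 1.3 (The remaining axes).**

*(1) If $B<0$ and $\nu<\sqrt{-B}$, then $\varepsilon_\nu=0$.*

*(2) Let $B>0$ and $\mu=|\alpha|/(2\sqrt B)$, or let $B=\alpha=0$ and $\mu=0$. For small $\nu$,*
$$\nu^{\mu/3+6}\le\varepsilon_\nu\le\nu^{\mu/3-4}\quad(s>1/2),\qquad \nu^{4\mu/3+6}\le\varepsilon_\nu\le\nu^{\mu/3-4}\quad(s\le1/2).$$

**Remark 1.1.** For fixed $\Omega$ and each $X$, a power of $\nu$ bounds $\varepsilon_\nu$ from below if and only if $B>0$ or $B=\alpha=0$. When $B>0$, the exponent tends to infinity with $\mu$.

**Remark 1.2.** The power laws of [20] and [13] are destroyed by a very slow streamwise rotation. By Theorem 1.2(3), for $\beta\in\{0,1\}$ and bounded $\alpha=\alpha(\nu)$, some Sobolev power law survives if and only if $|\alpha|=O(\nu^{1/3}L^{5/3})$.

**Remark 1.3.** Theorem 1.2 is unchanged if the level $1$ in the definition of $\varepsilon_\nu$ is replaced by any fixed positive or negative power of $\nu$. This follows from Propositions 4.1 and 4.2. In particular, the unstable solutions become pointwise large.

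**Remark 1.4.** We do not close the factor $2$ in (1.7), and the additive constants in Theorem 1.3 are not optimized. For $\alpha=0$, the works cited above give better exponents than Theorem 1.3(2). Instability here means departure from the Couette flow. Whether the solution later returns to it is a different question [6].

*1.5. Brief comment on the key ideas.* We first symmetrize the linear coupling by frequency-dependent weights. This device was used for $\alpha=0$ in [13] when $\beta=1$, and in [8] when $B>0$. For a tilted axis, $ab$ can vanish or change sign. We therefore regularize the weights, which isolates the rate $\rho$ with only a polynomial loss in time.

A direct Duhamel argument pays for the linear amplification twice, and this gives the right side of (1.7). To obtain the exact constant in (1.6) we must pay only once. We do so with a multiplier whose exponent absorbs the linear growth and is subadditive in frequency. As in Bedrossian and Masmoudi [5], it accounts for all critical times $t=\eta/k$ at once.

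For instability we use the fact that one Kelvin wave solves the nonlinear equation [9]. It has infinite energy and must be localized; see [17] and [1] for other localizations of such waves. We cut it off at a length $R$ in $y$. In a suitable norm every nonlinear interaction then gains a factor $R^{-1/2}$, and a convergent series follows the wave up to any prescribed amplitude.

Section 2 fixes notation, and Section 3 proves Theorem 1.1. Section 4 reduces Theorems 1.2 and 1.3 to three statements, which are proved in Sections 5–7.

## 2. Preliminaries

### 2.1. Notation

Constants $C,c>0$ never depend on $\nu$, time or frequency. They may depend on $\sigma,\lambda,s,\Omega$ and on fixed auxiliary parameters. In Lemma 3.1 and Propositions 4.1 and 4.2, they depend on $\Omega$ only through an upper bound for $|\Omega|$.

We write $\langle w\rangle=\sqrt{1+|w|^2}$, $w_\pm=\max(\pm w,0)$ and $h=\sqrt{k^2+l^2}$. If $h\neq0$, then
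$$1\le h\le|\zeta|,\qquad |a|+|b|\le Ch,\qquad\rho\le C .$$
If $k\ne0$, then
$$\int_\tau^t|\zeta|^2\ge (t-\tau)^3/12 .$$

### 2.2. Fourier analysis and functional spaces

Integrals in $\xi\in\mathbb Z\times\mathbb R\times\mathbb Z$ include the sums over $k$ and $l$. We normalize by $f=\int\widehat f(\xi)e^{i\xi\cdot(x,y,z)}d\xi$, so that $\widehat{fg}=\widehat f*\widehat g$ and $\|f\|_{L^2}^2=(2\pi)^3\|\widehat f\|^2_{L^2}$. The space $H^\sigma$ is an algebra and embeds in $L^2\cap W^{1,\infty}$. We let $f_{\ne}$ denote the part of $f$ with $k\ne0$.

A *strong solution* is a real solution of (1.4) that is continuous in time with values in $H^\sigma$. It is unique, by the usual $L^2$ estimate for the difference of two solutions. The fields $u(t)$ and $U(t)$ have the same $L^2$ and $L^\infty$ norms.

## 3. The linear stability

### 3.1. Symmetrization

If $h=0$, incompressibility gives $\widehat U_2=0$, and $S(t,\tau;\xi)=e^{-\nu\eta^2(t-\tau)}$.

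Let $h\ne0$. Viscosity contributes only the scalar factor $\exp(-\nu\int_\tau^t|\zeta|^2)$, so we first set $\nu=0$. Then $\widehat U'=F+\varpi\zeta$, where
$$F=\big((\beta-1)\widehat U_2,\ \alpha\widehat U_3-\beta\widehat U_1,\ -\alpha\widehat U_2\big).$$
Differentiating $\zeta\cdot\widehat U=0$ gives $\varpi|\zeta|^2=k\widehat U_2-\zeta\cdot F$.

Put $\omega=l\widehat U_1-k\widehat U_3$ and $q=|\zeta|^2\widehat U_2$. Using $(\eta-kt)\widehat U_2=-k\widehat U_1-l\widehat U_3$, we find
$$\omega'=b\widehat U_2,\qquad q'=h^2(\alpha\widehat U_3-\beta\widehat U_1)+(\alpha l-\beta k)(\eta-kt)\widehat U_2=-a\omega .$$
With $v=|\zeta|\widehat U_2$ and $\gamma=|\zeta|'/|\zeta|$, this becomes
$$v'=-\frac a{|\zeta|}\omega-\gamma v,\qquad\omega'=\frac b{|\zeta|}v,\qquad h^2|\widehat U|^2=|v|^2+|\omega|^2. \tag{3.1}$$
The function $|\zeta|$ decreases and then increases, and its Lipschitz constant is at most $|k|\le\min|\zeta|$. Hence
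$$\int_\tau^t\gamma_\pm\le\log(1+t-\tau). \tag{3.2}$$

**Lemma 3.1.** *For $0\le\tau\le t$,*
$$|S(t,\tau;\xi)|\le C(1+t-\tau)^2\exp\int_\tau^t(\rho-\nu|\zeta|^2).$$

*Proof.* We may assume $h\ne0$. Fix $\tau$ and $t$, and set
$$\iota=h(1+t-\tau)^{-2},\qquad \tilde a=|a|+\iota,\qquad \tilde b=|b|+\iota .$$
Both $\tilde a$ and $\tilde b$ lie in $[\iota,Ch]$. Define $K=(\tilde b^{1/2}v,\tilde a^{1/2}\omega)$. By (3.1),
$$\frac12\big(|K|^2\big)'\le\Big(\frac{(\tilde a\tilde b)^{1/2}}{2|\zeta|}\Big|\frac b{\tilde b}-\frac a{\tilde a}\Big|+\gamma_-\Big)|K|^2 .$$

If $ab\ge0$, then $|b/\tilde b-a/\tilde a|\le\iota/\min(\tilde a,\tilde b)$, so the first coefficient is at most $C\sqrt{\iota h}/|\zeta|$. If $ab<0$, it is at most $(\tilde a\tilde b)^{1/2}/|\zeta|\le\rho+C\sqrt{\iota h}/|\zeta|$.

Now $\sqrt{\iota h}/|\zeta|\le(1+t-\tau)^{-1}$. Gronwall's inequality and (3.2) give
$$|K(t)|\le C(1+t-\tau)\,e^{\int_\tau^t\rho}\,|K(\tau)| .$$
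Returning to $\widehat U$ costs a factor $C(h/\iota)^{1/2}=C(1+t-\tau)$. ∎

**Lemma 3.2.** *Suppose $ab<0$. Put $\varkappa=1+|a/b|$ and $e^{\rm out}=\operatorname{sgn}(b)(l,0,-k)/h$. There is a real unit vector $e^{\rm in}(\xi)\perp\xi$, continuous in $\eta$, such that*
$$e^{\rm out}\cdot S(t,0;\xi)e^{\rm in}(\xi)\ge\frac{1}{\varkappa^{1/2}(1+t)}\exp\int_0^t(\rho-\nu|\zeta|^2).$$

*Proof.* Take $K_1=|b|^{1/2}v$ and $K_2=\operatorname{sgn}(b)|a|^{1/2}\omega$. Then
$$K_1'=\rho K_2-\gamma K_1,\qquad K_2'=\rho K_1 .$$
Choose $e^{\rm in}$ so that $K_1(0)=K_2(0)>0$. By (3.1), $e^{\rm out}\cdot e^{\rm in}=\varkappa^{-1/2}$.

The system has nonnegative off-diagonal entries, and $K_2(0)\,e^{\int_0^t(\rho-\gamma_+)}(1,1)$ is a subsolution. Hence $K_2(t)\ge K_2(0)e^{\int_0^t(\rho-\gamma_+)}$, and (3.2) finishes the proof. ∎

### 3.2. The size of the amplification

For $B\ge0$, set
$$\varphi(l)=\sqrt{|\alpha l|}\quad\text{if }B=0,\qquad \varphi(l)=\mu\quad\text{if }B>0,$$
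and
$$\Gamma(\nu)=\sup_{\xi,\ \tau\le t}\int_\tau^t(\rho-\nu|\zeta|^2).$$
We also use
$$f_p(w)=p^{1/2}\langle w\rangle^{-1}-p^3\langle w\rangle^2 .$$
Since $\int_{-d}^df_p=2p^{1/2}\operatorname{arsinh}d-2p^3(d+d^3/3)$, maximizing first in $p$ shows that
$$c_*=\max_{p,d>0}\int_{-d}^df_p(w)\,dw. \tag{3.3}$$

**Lemma 3.3.** *Let $B\ge0$. Then $\rho=0$ for $k=0$, and for $k\ne0$,*
$$\rho\le\frac{\varphi(l)}{\langle t-\eta/k\rangle},\qquad\rho^2\le\frac C{|t-\eta/k|}. \tag{3.4}$$
*Moreover, $\Gamma(\nu)\le c_*E$ if $B=0$, and $\Gamma(\nu)\le\frac23\mu L+C$ if $B>0$.*

*Proof.* We have $ab=Bl^2+(2\beta-1)\alpha kl+\alpha^2k^2$ and $(2\beta-1)^2=4B+1$. Thus $-ab\le|2\beta-1||\alpha kl|$. When $B>0$, minimizing in $l$ also gives $-ab\le\mu^2k^2$. Now (3.4) follows from $|\zeta|\ge|k|\langle t-\eta/k\rangle$ and $|\zeta|^2\ge2|kl||t-\eta/k|$.

Let $B>0$ and $k\ne0$. The integrand in $\Gamma$ is nonpositive once $\langle t-\eta/k\rangle^3\ge\mu/\nu$. So $\Gamma\le2\mu\operatorname{arsinh}((\mu/\nu)^{1/3})$.

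Let $B=0$. We may assume $\alpha kl\ne0$, since otherwise $\rho=0$. Put $w=(t-\eta/k)|k/l|$ and $|l|=p(|\alpha k|^{1/2}/\nu)^{2/5}$. Since $|\zeta|\ge|l|\langle w\rangle$,
$$(\rho-\nu|\zeta|^2)\,dt\le|k|^{-2/5}E\,f_p(w)\,dw .$$
The function $f_p$ is even and decreases in $|w|$, so (3.3) applies. ∎

We call $(\xi^0,T)$ a *growing pair* if $T\ge1$, $ab<0$ at $\xi^0$, and the function
$$g(t)=\int_0^t\big(\rho(\tau,\xi^0)-\nu|\zeta(\tau,\xi^0)|^2\big)\,d\tau$$
is nondecreasing on $[0,T]$.

For $\beta\in\{0,1\}$, $\alpha\ne0$ and an integer $m\ge2|\alpha|$, we use the frequencies
$$\xi^0=\big(1,\ \eta^0,\ (1-2\beta)\operatorname{sgn}(\alpha)\,m\big). \tag{3.5}$$
They satisfy $-ab=|\alpha|m-\alpha^2$ and $\varkappa\le2+m/|\alpha|$.

Take $m=\lfloor pE^2/|\alpha|\rfloor$ with $p$ fixed, and let $E\to\infty$ with $|\alpha|\le\alpha_0$. Then $m\to\infty$, $|\alpha|m/E^2\to p$ and $\nu m^3/E\to p^3$. Therefore
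$$\frac mE\,g'(\eta^0+mw)\longrightarrow f_p(w)\quad\text{uniformly for bounded }w. \tag{3.6}$$

**Lemma 3.4.** *Let $\beta\in\{0,1\}$, $\delta\in(0,1)$ and $0<|\alpha|\le\alpha_0$. If $E\ge E_0(\delta,\alpha_0)$, there is a growing pair with*
$$g(T)\ge(1-\delta)c_*E,\qquad|\xi^0|+T\le C\nu^{-2/5},\qquad\varkappa\le C\nu^{-1},$$
*where $C=C(\delta,\alpha_0)$.*

*Proof.* Let $(p,d_*)$ attain the maximum in (3.3). Then $f_p(d_*)=0$, so $f_p>0$ on $(-d_*,d_*)$. Take $d<d_*$ close to $d_*$, and use (3.5) with $m=\lfloor pE^2/|\alpha|\rfloor$, $\eta^0=dm$ and $T=2dm$. By (3.6), $g'>0$ on $[0,T]$ for large $E$, and $g(T)/E\to\int_{-d}^df_p$. The remaining bounds follow from $m\le C\nu^{-2/5}$ and from $|\alpha|\ge\nu^{1/3}$, which holds when $E\ge1$. ∎

*Proof of Theorem 1.1.* For $h\ne0$ and $\delta\in(0,1)$, Lemma 3.1 gives
$$|S(t,0;\xi)|\le C_\delta\,\nu^{-2}\exp\big(\Gamma((1-\delta)\nu)-\delta\nu t/2\big).$$
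The modes with $h=0$ solve the heat equation. With Lemma 3.3, this proves the decay, the finiteness of $\mathsf A_\nu$, and the upper bound for $\log\mathsf A_\nu$. The lower bound follows from Lemmas 3.2 and 3.4 and the continuity of $S$ in $\eta$. ∎

## 4. Outline of the proof of Theorems 1.2 and 1.3

### 4.1. The Fourier multiplier

We use multipliers $e^{\Lambda(t,\xi)}$, where $\Lambda\ge0$ is continuous and satisfies
$$\Lambda(t,\xi+\xi')\le\Lambda(t,\xi)+\Lambda(t,\xi')+C_0, \tag{4.1}$$
$$\int_\tau^t\big(\rho-(1-\delta)\nu|\zeta|^2\big)\le\Lambda(\tau,\xi)-\Lambda(t,\xi)+G\qquad(0\le\tau\le t). \tag{4.2}$$
Here $\delta\in(0,1)$ and $C_0,G\ge0$. The simplest choice is
$$\Lambda=0,\qquad C_0=0,\qquad G=\Gamma((1-\delta)\nu). \tag{4.3}$$
For regular data, $G$ can be made independent of $\nu$.

**Lemma 4.1.** *Let $B\ge0$, $r\in(1/2,1)$ and $\kappa\in(0,1]$. There is $\Lambda$ satisfying (4.1) and (4.2), with $\delta=1/2$ and with $C_0,G$ independent of $\nu$, such that*
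$$\Lambda(0,\xi)\le\tfrac13(1+\kappa)\varphi(l)L+C\langle\xi\rangle^r .$$

### 4.2. Criteria for stability and instability

**Proposition 4.1.** *Let $B\ge0$, and let $\Lambda$ satisfy (4.1) and (4.2). There are constants $c,C$, depending on $\delta$ and $C_0$ but not on $G$, with the following property. If*
$$N:=\big\|\langle\xi\rangle^\sigma e^{\Lambda(0,\xi)}\widehat u_{\rm in}\big\|_{L^2}\le c\,\nu^5e^{-2G},$$
*then the strong solution is global, $U(t)\to0$ in $H^\sigma$, and*
$$\|U(t)\|_{H^\sigma}+e^{\nu^{1/3}t}\|U_{\neq}(t)\|_{H^\sigma}\le C\nu^{-2}e^GN .$$

After decreasing $c$, these solutions satisfy $\sup_t\|u(t)\|_Y\le1$.

**Proposition 4.2.** *Let $\Omega=(\alpha,0,\beta)$ be arbitrary, let $(\xi^0,T)$ be a growing pair, and let $A\ge1$. There is a real divergence-free datum, with spectrum in $\{\pm(\xi^0+\theta e_2):|\theta|\le1\}$, such that*
$$\|\widehat u_{\rm in}\|_{L^2}\le C|\xi^0|\varkappa^{3/2}T^{10}A^3e^{-g(T)} .$$
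*Its strong solution exists on $[0,T]$ and satisfies $\|u(T)\|_{L^2}\ge A$ and $\|u(T)\|_{L^\infty}\ge A$.*

Taking $A=2$, we obtain for every growing pair
$$\varepsilon_\nu\le C\langle\xi^0\rangle^{\sigma+1}\varkappa^{3/2}T^{10}\exp\big(\lambda(|\xi^0|+1)^s-g(T)\big). \tag{4.4}$$

### 4.3. Proof of Theorem 1.2

*Part (1).* Let
$$\Psi=\max_{w\ge0}\Big(\tfrac13\sqrt{|\alpha|w}\,L-\lambda w^s\Big).$$
The maximum is attained at $w_\nu=\big(\sqrt{|\alpha|}L/(6s\lambda)\big)^{2/(2s-1)}$, and $\Psi=(2s-1)\lambda w_\nu^s$. This is the leading term in (1.6). Note that $L=o(\Psi)$.

Apply Lemma 4.1 with $r\in(1/2,s)$ and $\kappa$ small. Since $C\langle\xi\rangle^r\le\kappa\lambda|\xi|^s+C'$,
$$\Lambda(0,\xi)-\lambda|\xi|^s\le\tfrac13(1+\kappa)\sqrt{|\alpha l|}\,L-(1-\kappa)\lambda|l|^s+C'\le(1+O(\kappa))\Psi+C' .$$
Proposition 4.1 gives $\log(1/\varepsilon_\nu)\le(1+O(\kappa))\Psi+5L+C_\kappa$. Letting $\nu\to0$ and then $\kappa\to0$ proves one inequality.

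For the other, use (3.5) with $m=\lfloor w_\nu\rfloor$, $\eta^0=0$ and $T=\nu^{-1/3}$. On $[0,T]$ we have $\nu|\zeta|^3\le C$, while $|\alpha|m-\alpha^2\to\infty$. So the pair is growing for small $\nu$. Since $|\zeta|\le\langle m\rangle+t$,
$$g(T)\ge\sqrt{|\alpha|m-\alpha^2}\,\log\frac{T}{\langle m\rangle}-C=(1-o(1))\tfrac13\sqrt{|\alpha|w_\nu}\,L .$$
Also $(|\xi^0|+1)^s=(1+o(1))w_\nu^s$. The prefactor in (4.4) is $e^{O(L)}$, so $\log(1/\varepsilon_\nu)\ge(1-o(1))\Psi$.

*Parts (2) and (3).* Proposition 4.1 with (4.3), together with Lemma 3.3, gives for every $s$ and $\delta$
$$\log(1/\varepsilon_\nu)\le2(1-\delta)^{-1/5}c_*E+5L+C_\delta ,$$
uniformly for $|\alpha|\le\alpha_0$. This yields all the upper bounds.

If $E\ge E_0$, Lemma 3.4 and (4.4) give, with the same uniformity,
$$\log(1/\varepsilon_\nu)\ge(1-\delta)c_*E-CL-C\nu^{-2s/5}.$$
For fixed $\alpha$ and $s<1/2$, the last two terms are $o(E)$. This proves (1.7). For $s=0$ it proves (3) when $E\ge E_0$. When $E<E_0$, the lower bound in (3) follows from $\varepsilon_\nu\le C$.

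It remains to treat $s=1/2$. Choose $d$ with $\operatorname{arsinh}d=2+2\lambda|\alpha|^{-1/2}$. Then choose $p$ so small that $f_p(w)\ge\frac12p^{1/2}\langle w\rangle^{-1}$ on $[0,d]$. Use (3.5) with $m=\lfloor pE^2/|\alpha|\rfloor$, $\eta^0=0$ and $T=dm$. By (3.6), the pair is growing for small $\nu$, and
$$g(T)\ge\big(p^{1/2}(1+\lambda|\alpha|^{-1/2})-o(1)\big)E .$$
On the other hand, $\lambda(|\xi^0|+1)^{1/2}=(\lambda p^{1/2}|\alpha|^{-1/2}+o(1))E$. Hence (4.4) gives $\log(1/\varepsilon_\nu)\ge(p^{1/2}-o(1))E$. ∎

### 4.4. Proof of Theorem 1.3

For (1), take $\xi^0=(0,0,1)$. Then $g(T)=(\sqrt{-B}-\nu)T$, and we let $T\to\infty$ in (4.4).

For (2), Proposition 4.1 with (4.3) and $\delta=1/2$ gives $\varepsilon_\nu\ge c\nu^{4\mu/3+5}$. If $s>1/2$, using Lemma 4.1 with $r<s$ instead gives $\varepsilon_\nu\ge c\nu^{(1+\kappa)\mu/3+5}$. We choose $\kappa$ with $\kappa\mu<3$.

The upper bound is trivial if $\mu=0$. Otherwise, the maximum of $-ab/k^2$ over real values of $l/k$ is $\mu^2$. So we can fix $\xi^0=(k,0,l)$ with integers $k\ge1$ and $l$ such that $ab<0$ and $\mu_0:=\sqrt{-ab}/k>\mu-1$. For $T=c\nu^{-1/3}$ with $c$ small, the pair is growing and $g(T)\ge\mu_0\log T-C$. By (4.4), $\varepsilon_\nu\le C\nu^{(\mu_0-10)/3}$, which is at most $\nu^{\mu/3-4}$ for small $\nu$. ∎

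## 5. Estimates on the multiplier

We prove Lemma 4.1. For $t\geq1$ we set $\Lambda=\Lambda_1(t,l)+\Lambda_2(t,\eta)$, with both terms nonnegative and nonincreasing in $t$. For $t\le1$ we set $\Lambda(t)=\Lambda(1)$. Since $\rho\le C$, the interval $[0,1]$ only contributes a constant to $G$. Since $\rho=0$ for $k=0$, (4.2) reduces to
$$\rho-\tfrac12\nu|\zeta|^2\le-\partial_t\Lambda\qquad\text{for }k\ne0\text{ and a.e. }t\ge1. \tag{5.1}$$
Put $M=1+1/\kappa$ and $T_\nu=\nu^{-1/3}$.

### 5.1. Times $t\ge M|\eta|$

Here $|t-\eta/k|\ge t/(1+\kappa)\ge t/2$. By (3.4),
$$\rho-\tfrac12\nu|\zeta|^2\le(1+\kappa)\frac\varphi t-\frac{\nu t^2}8 .$$
The right side can be positive only when $16\varphi(T_\nu/t)^3\ge1$. Since $0<2r-1<1$, it is therefore at most $32\varphi^{2r}t^{-1}(T_\nu/t)^{6r-3}$. We use this second bound for $t>T_\nu$, and the bound $(1+\kappa)\varphi/t$ for $t<T_\nu$. Thus (5.1) holds in this region with
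$$\Lambda_1(t,l)=(1+\kappa)\varphi(l)\Big(\log\frac{T_\nu}t\Big)_++\frac{32}{6r-3}\,\varphi(l)^{2r}\min\Big\{1,\Big(\frac{T_\nu}t\Big)^{6r-3}\Big\}.$$
Both $\varphi$ and $\varphi^{2r}$ are subadditive in $l$, and hence so is $\Lambda_1$. Also
$$\Lambda_1(1,l)\le\tfrac13(1+\kappa)\varphi(l)L+C\langle l\rangle^r .$$

### 5.2. Times $1\le t<M|\eta|$

Let $w=|\eta|/t$, and let $D(w)$ be the distance from $w$ to $\mathbb Z$. Then $|k-\eta/t|\ge D(w)$, $|k|\le|k-\eta/t|+w$ and $D(w)\le w$. By (3.4),
$$\rho^2\le\frac{C|k|}{t\,|k-\eta/t|}\le\frac{C_1^2\,w}{t\,D(w)}. \tag{5.2}$$
This bound does not depend on $k$ or $l$.

Define $\Phi$ on $[0,\infty)$ by
$$\Phi(0)=0,\qquad \Phi'(w)=(wD(w))^{-1/2}\,\mathbf 1_{w>1/M}.$$
We claim that
$$0\le\Phi(w+d)-\Phi(w)\le Cd^{1/2}\qquad(w,d\ge0). \tag{5.3}$$
For $d\le1$, this follows from $\Phi'\le M^{1/2}D^{-1/2}$. For $d>1$, cover $[w,w+d]$ by the intervals $[w+j,w+j+1]$ with integers $0\le j\le d$. The $j$-th interval contributes at most $C\max(j,1/M)^{-1/2}$, and summing proves (5.3).

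Since $\Phi$ vanishes on $[0,1/M]$, (5.3) gives $\Phi(w)\le(2r-1)C_2w^r$ for some constant $C_2$. Set
$$\Lambda_2(t,\eta)=C_1\big(t^{1/2}\Phi(|\eta|/t)+C_2t^{1/2-r}|\eta|^r\big)+|\eta|^r .$$
This function is locally absolutely continuous in $t$. For a.e. $t\ge1$,
$$-\partial_t\Lambda_2=C_1t^{-1/2}\Big(w\Phi'(w)-\tfrac12\Phi(w)+(r-\tfrac12)C_2w^r\Big)\ge C_1t^{-1/2}w\Phi'(w).$$
So $\Lambda_2$ is nonincreasing in $t$. By (5.2), $-\partial_t\Lambda_2\ge\rho$ when $w>1/M$. This completes the proof of (5.1). Moreover, $\Lambda_2(1,\eta)\le C\langle\eta\rangle^r$.

Finally we check (4.1) for $\Lambda_2$. By symmetry we may assume $|\eta'|\le|\eta|$. Then (5.3) and concavity give
$$t^{1/2}\Phi(|\eta+\eta'|/t)\le t^{1/2}\Phi(|\eta|/t)+C|\eta'|^{1/2},\qquad|\eta+\eta'|^r\le|\eta|^r+r|\eta'|^r .$$
Since $r>1/2$, we have $C_1C|\eta'|^{1/2}\le(1-r)|\eta'|^r+C_0$ for a constant $C_0$. The middle term of $\Lambda_2$ is subadditive. This proves (4.1), and hence Lemma 4.1. ∎

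## 6. Estimates on small solutions

We prove Proposition 4.1 by a contraction argument with Fourier majorants, in the manner of [15]. Define
$$\vartheta(\xi)=\begin{cases}\nu^{1/3},&k\ne0,\\ \delta\nu/3,&k=0,\ l\ne0,\\0,&k=l=0,\end{cases}\qquad\mathcal M(t,\xi)=e^{\Lambda(t,\xi)+\vartheta(\xi)t}.$$
The function $\vartheta$ is subadditive, so
$$\mathcal M(t,\xi)\le e^{C_0}\mathcal M(t,\xi-\xi')\,\mathcal M(t,\xi'). \tag{6.1}$$

We work with real fields $F$ such that, for a.e. $\xi$, $\widehat F$ is continuous in $t$ and $\zeta\cdot\widehat F=0$. Set
$$F^*(\xi)=\sup_{t\ge0}\mathcal M(t,\xi)|\widehat F(t,\xi)|,\qquad\|F\|_*=\|\langle\xi\rangle^\sigma F^*\|_{L^2}.$$
The fields with finite norm form a Banach space.

### 6.1. Modes with $h\ne0$

Put $I=\int_\tau^t|\zeta|^2$. We have $I\ge t-\tau$, and $I\ge(t-\tau)^3/12$ if $k\ne0$. Hence
$$\vartheta(\xi)(t-\tau)\le\delta\nu I/3+C,\qquad(1+t-\tau)^2\le C\nu^{-2}e^{\delta\nu I/3}.$$
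Lemma 3.1 and (4.2) then give
$$\mathcal M(t,\xi)|S(t,\tau;\xi)|\le C\nu^{-2}e^Ge^{-\delta\nu I/3}\mathcal M(\tau,\xi). \tag{6.2}$$
Since $|\zeta|\le|\zeta|^2$, we have $\int_0^t|\zeta(\tau)|e^{-\delta\nu I/3}d\tau\le3/(\delta\nu)$. We use (1.5) with $\zeta(\tau,\xi)$ in place of $\zeta(\tau,\xi')$. With (6.1) and (6.2), this yields
$$\mathcal B(F,H)^*(\xi)\le C\nu^{-3}e^G\,(F^**H^*)(\xi). \tag{6.3}$$

### 6.2. Modes with $h=0$

Now (4.2) gives
$$\mathcal M(t,\xi)|S(t,\tau;\xi)|\le e^Ge^{-\delta\nu\eta^2(t-\tau)}\mathcal M(\tau,\xi). \tag{6.4}$$
The coefficient in (1.5) equals $\eta\widehat F_2(\tau,\xi-\xi')$. By incompressibility it vanishes a.e. unless $\xi-\xi'$, and hence $\xi'$, has $h\neq0$. In that case (6.1) improves by a factor $e^{-2\delta\nu\tau/3}$. By the Cauchy–Schwarz inequality,
$$\int_0^t|\eta|\,e^{-\delta\nu\eta^2(t-\tau)}e^{-2\delta\nu\tau/3}\,d\tau\le\frac C\nu. \tag{6.5}$$
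Thus (6.3) holds for these modes too.

### 6.3. Conclusion

The algebra property of $H^\sigma$ and (6.2)–(6.4) give
$$\|\mathcal B(F,H)\|_*\le C\nu^{-3}e^G\|F\|_*\|H\|_*,$$
and the linear term in (1.4) has norm at most $C\nu^{-2}e^GN$. If $N\le c\nu^5e^{-2G}$, the contraction principle gives a solution with $\|U\|_*\le C\nu^{-2}e^GN$. Since $\Lambda\ge0$, this implies the stated estimate.

For a.e. $\xi$ we have $\widehat U(t,\xi)\to0$ as $t\to\infty$. For $h\ne0$ this holds because $\vartheta>0$. For $h=0$ it follows from (6.4), since the integral in (6.5) tends to zero. As $|\widehat U|\le U^*$, dominated convergence shows that $U$ is continuous in $H^\sigma$ and tends to zero there. ∎

## 7. Estimates on localized waves

We prove Proposition 4.2. Write $\zeta^0(t)=\zeta(t,\xi^0)$, and let $h_0$ be the value of $h$ at $\xi^0$. All frequencies in this section have the form
$$\xi=n\xi^0+\theta e_2,\qquad n\in\mathbb Z,\ \theta\in\mathbb R .$$
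This representation is unique, and $\zeta(t,\xi)=n\zeta^0(t)+\theta e_2$.

### 7.1. The linear part

The rate $\rho$ is homogeneous of degree $0$ in $\xi$, and $|\partial_\eta\rho|\le C$. Because the pair is growing, $\nu|\zeta^0|\le\nu|\zeta^0|^2\le\rho\le C$ on $[0,T]$. For $n\ne0$ we have $\rho(t,\xi)=\rho(t,\xi^0+\theta e_2/n)$ and $|\zeta|^2\ge|\zeta^0|^2-2|\zeta^0||\theta|$. Therefore
$$\rho(t,\xi)-\nu|\zeta(t,\xi)|^2\le g'(t)+C|\theta|\qquad(0\le t\le T).$$
For $n=0$ the same bound holds because $g'\ge0$. By Lemma 3.1, there is $C_3\ge1$ such that
$$|S(t,\tau;\xi)|\le C_3T^2\exp\big(g(t)-g(\tau)+C_3|\theta|(t-\tau)\big)\qquad(0\le\tau\le t\le T). \tag{7.1}$$
After enlarging $C_3$, we also have $\rho-\nu|\zeta|^2\ge g'-C_3|\theta|$ on $[0,T]$ when $n=1$ and $|\theta|\le1$.

Choose
$$A_0=4e\varkappa^{1/2}TA\,e^{-g(T)},\qquad Z=3C_3T^2A_0e^{g(T)},\qquad R^{1/2}=32e^2C_3h_0T^3Z^2 .$$
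Then $Z\ge1$ and $R\ge C_3T$. Define
$$\widehat u_{\rm in}\big(\pm(\xi^0+\theta e_2)\big)=\tfrac12A_0R\,e^{\rm in}(\xi^0+\theta e_2)\qquad(|\theta|\le1/R),$$
and let $\widehat u_{\rm in}=0$ elsewhere. This datum is real and divergence-free. It satisfies $\|\widehat u_{\rm in}\|_{L^1}=2A_0$ and
$$\|\widehat u_{\rm in}\|_{L^2}=A_0R^{1/2}\le Ch_0\varkappa^{3/2}T^{10}A^3e^{-g(T)},$$
as required.

Let $W^{(1)}$ be the linear solution with this datum. Lemma 3.2 gives
$$e^{\rm out}\cdot\int_{|\theta|\le1/R}\widehat W^{(1)}(T,\xi^0+\theta e_2)\,d\theta\ge\frac{A_0e^{g(T)-1}}{2T\varkappa^{1/2}}=2A. \tag{7.2}$$

### 7.2. The nonlinear interactions

For $j\ge2$, define
$$W^{(j)}=\sum_{j_1+j_2=j}\mathcal B(W^{(j_1)},W^{(j_2)}).$$
The spectrum of $W^{(j)}$ lies in $\{|n|\le j,\ |\theta|\le j/R\}$.

We give the modes with $n=0$ an extra weight. Let $\chi(\xi)=R^{1/2}$ if $n=0$, and $\chi(\xi)=1$ otherwise. For $i=1,2$, let $\xi_i=n_i\xi^0+\theta_ie_2$ belong to the spectrum of $W^{(j_i)}$. We claim that, almost everywhere,
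$$\chi(\xi_1+\xi_2)\,\big|\widehat W^{(j_1)}(\xi_1)\cdot\zeta(\xi_2)\big|\le2h_0R^{-1/2}j_1j_2\,\chi(\xi_1)\chi(\xi_2)\,\big|\widehat W^{(j_1)}(\xi_1)\big|. \tag{7.3}$$

Suppose first that $n_1\ne0$. Then
$$\zeta(\xi_2)=\frac{n_2}{n_1}\zeta(\xi_1)+\Big(\theta_2-\frac{n_2\theta_1}{n_1}\Big)e_2 .$$
The first term does not contribute, by incompressibility. The second has length at most $2j_1j_2/R$. Since $1\le\chi\le R^{1/2}$, (7.3) follows.

Suppose next that $n_1=0$. Then $\widehat W_2^{(j_1)}(\xi_1)=0$, so the scalar product in (7.3) is at most $|n_2|h_0|\widehat W^{(j_1)}(\xi_1)|$. It vanishes if $n_2=0$. If $n_2\ne0$, then $\chi(\xi_1+\xi_2)=R^{-1/2}\chi(\xi_1)\chi(\xi_2)$. This proves (7.3).

The norm $\|f\|_\sharp=\|f\|_{L^1}+R^{-1/2}\|f\|_{L^2}$ is submultiplicative under convolution. Put
$$Z_j(t)=j\,e^{g(T)-g(t)-C_3jt/R}\,\big\|\chi\widehat W^{(j)}(t)\big\|_\sharp,\qquad Q=2C_3T^2h_0R^{-1/2}.$$
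Since $\|\widehat u_{\rm in}\|_\sharp=3A_0$, (7.1) gives $Z_1\le Z$. By (1.5), (7.1) and (7.3),
$$Z_j(t)\le jQ\int_0^te^{g(\tau)-g(T)}\sum_{j_1+j_2=j}Z_{j_1}(\tau)Z_{j_2}(\tau)\,d\tau .$$

The exponential is at most $1$, and $j/(j-1)\le2$. Induction on $j$ therefore gives
$$Z_j(t)\le c_jZ(2QZt)^{j-1},$$
where $c_1=1$ and $c_j=\sum_{j_1+j_2=j}c_{j_1}c_{j_2}\le4^{j-1}$ are the Catalan numbers. Our choice of $R$ means that $8eQZT=1/(2eZ)$. Since $C_3T/R\le1$,
$$\sup_{t\le T}\big\|\widehat W^{(j)}(t)\big\|_\sharp\le eZ\,(2eZ)^{-(j-1)}. \tag{7.4}$$

### 7.3. Conclusion

The spectrum of $W^{(j)}$ lies in the ball of radius $j(|\xi^0|+1)$. By (7.4), the series $U=\sum_jW^{(j)}$ converges in every Sobolev space, uniformly on $[0,T]$. Its sum solves (1.4), so it is the strong solution. Summing (7.4) over $j\ge2$ gives
$$\big\|\widehat U(T)-\widehat W^{(1)}(T)\big\|_{L^1}\le1\le A .$$
Together with (7.2), this shows that
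$$\Big|\int_J\widehat U(T,\xi^0+\theta e_2)\,d\theta\Big|\ge A\qquad\text{for }J=\mathbb R\text{ and for }J=[-1/R,1/R].$$

For $J=\mathbb R$, the integral is a Fourier coefficient in $(x,z)$ of $U(T,x,0,z)$. Hence $\|u(T)\|_{L^\infty}\ge A$. For $J=[-1/R,1/R]$, the Cauchy–Schwarz inequality gives $\|u(T)\|_{L^2}^2\ge(2\pi)^3RA^2/2\ge A^2$. This proves Proposition 4.2 and completes the proofs of Theorems 1.2 and 1.3. ∎

## References

[1] L. Alpöge, T. Buckmaster, M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.

[2] S. A. Balbus, J. F. Hawley, A powerful local shear instability in weakly magnetized disks. IV. Nonaxisymmetric perturbations, Astrophys. J. 400 (1992), 610–621.

[3] J. Bedrossian, P. Germain, N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, Ann. of Math. 185 (2017), 541–608.

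[4] J. Bedrossian, P. Germain, N. Masmoudi, Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions, Bull. Amer. Math. Soc. 56 (2019), 373–414.

[5] J. Bedrossian, N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, Publ. Math. IHÉS 122 (2015), 195–300.

[6] D. Bian, E. Grenier, G. Iooss, Z. Yang, On the turbulence threshold for plane Couette flow and pipe Poiseuille flow, arXiv:2612.46018.

[7] Q. Chen, D. Wei, Z. Zhang, Transition threshold for the 3D Couette flow in a finite channel, Mem. Amer. Math. Soc. 296 (2024), no. 1478.

[8] M. Coti Zelati, A. Del Zotto, K. Widmayer, On the stability of viscous three-dimensional rotating Couette flow, arXiv:2501.17735.

[9] A. D. D. Craik, W. O. Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier–Stokes equations, Proc. Roy. Soc. London A 406 (1986), 13–26.

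[10] Y. Fan, D. Han, Q. Wang, Inertial instability of Couette flow with Coriolis force, arXiv:2510.01602.

[11] R. J. Hartman, Wave propagation in a stratified shear flow, J. Fluid Mech. 71 (1975), 89–104.

[12] W. Huang, Y. Sun, X. Xu, On the Sobolev stability threshold for 3D Navier–Stokes equations with rotation near the Couette flow, arXiv:2409.05104.

[13] W. Huang, Y. Sun, X. Xu, Stability of the Couette flow for 3D Navier–Stokes equations with rotation, arXiv:2412.11005.

[14] Lord Kelvin, Stability of fluid motion: rectilineal motion of viscous fluid between two parallel planes, Phil. Mag. 24 (1887), 188–196.

[15] Y. Le Jan, A. S. Sznitman, Stochastic cascades and 3-dimensional Navier–Stokes equations, Probab. Theory Related Fields 109 (1997), 343–366.

[16] M. Li, C. Sun, C. Wang, D. Wei, Z. Zhang, Transition threshold for the Navier–Stokes–Coriolis system at high Reynolds numbers, arXiv:2511.21294.

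[17] A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, Phys. Fluids A 3 (1991), 2644–2651.

[18] T. J. Pedley, On the instability of viscous flow in a rapidly rotating pipe, J. Fluid Mech. 35 (1969), 97–115.

[19] L. N. Trefethen, A. E. Trefethen, S. C. Reddy, T. A. Driscoll, Hydrodynamic stability without eigenvalues, Science 261 (1993), 578–584.

[20] D. Wei, Z. Zhang, Transition threshold for the 3D Couette flow in Sobolev space, Comm. Pure Appl. Math. 74 (2021), 2398–2479.
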